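\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\renewcommand{\paragraph}[1]{\par\medskip\noindent\emph{#1}}
\newcommand{\mso}{\textsf{MSO}}
\newcommand{\cmso}{\textsf{CMSO}}
\newcommand{\fo}{\textsf{FO}}
\newcommand{\hr}{\textsf{HR}}
\newcommand{\Ctwo}{\mathsf{C}^2}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\su}{\mathsf{s}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\zz}{\mathsf{z}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\cmp}{\mathrm{cmp}}
\newcommand{\test}{\mathrm{test}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\smp}{\mathrm{simple}}
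\newcommand{\val}{\mathrm{val}}
\newcommand{\eps}{\varepsilon}

\title{Equivalence of Graph Transductions\\ of Bounded Tree-Width Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Transductions defined in Monadic Second Order Logic (\mso) extend the
theory of regular languages from sets to functions. The equivalence of
two such transductions is known to be decidable for words, for ordered
trees and for unordered forests. For graphs of bounded tree-width,
where outputs are compared up to isomorphism, the problem has remained
open. In this paper, we prove that it is undecidable. This holds
already for first-order transductions that map unlabeled trees to
simple graphs of bounded degree and tree-width at most five. It remains
true if isomorphism is relaxed to indistinguishability by color
refinement. In terms of grammars, one cannot decide whether the red
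and the blue subgraph are isomorphic in every graph generated by a
tree-verifiable grammar, although these grammars have a decidable
inclusion problem. The proof rests on a second result: it is
undecidable whether a hyperedge-replacement grammar generates a tree
without nontrivial automorphisms. Finally, we show that the algebraic
tools behind the positive results for words and forests, namely
compactness of systems of equations and faithful encodings by
polynomials, fail at tree-width five.
\end{abstract}

\section{Introduction}

Regular languages of words and trees can be specified by automata, by
grammars or in Monadic Second Order Logic (\mso), and any two
specifications can be compared by an algorithm. Much of this theory
carries over to functions. An \emph{\mso\ transduction} defines an
output structure, by means of formul{\ae}, inside a fixed number of
copies of its input~\cite{CE12}. The basic decision problems are:
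(1)~\emph{inclusion}, which compares two languages,
(2)~\emph{type checking}, which asks whether a transduction maps one
language into another, and
(3)~\emph{equivalence}, which asks whether two transductions produce
the same output on every input.

For graphs of bounded tree-width, the first two problems are well
understood. By a theorem of Courcelle~\cite{Cou90}, one can decide
whether all graphs generated by a hyperedge-replacement (\hr) grammar
satisfy a sentence of Counting \mso\ (\cmso). Inclusion and type
checking are therefore decidable for languages given both by a grammar
and by a sentence. This has motivated the design of grammars whose
languages are always definable, such as the \emph{regular} grammars of
Courcelle~\cite{Cou91} and the more general \emph{tree-verifiable}
grammars of Chimes, Iosif and Zuleger~\cite{CIZ24}, who propose them
for the verification of systems modeled by graphs.

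In this paper, we study the third problem:
\begin{quote}
Given two \mso\ transductions whose inputs and outputs are graphs of
bounded tree-width, are their outputs isomorphic on every input?
\end{quote}
Courcelle's theorem does not apply, because the isomorphism need not be
definable. For instance, one transduction may copy a directed path and
the other may reverse it. Nevertheless, Engelfriet and
Maneth~\cite{EM06} proved that equivalence is decidable over
context-free sets of graphs if the outputs are words or ordered trees.
Boiret, Pi\'orkowski and Schmude~\cite{BPS18} proved decidability for
transductions of unordered forests. Boja\'nczyk and
Schmude~\cite{BS20} studied the problem displayed above and left it
open. They solved a variant in which isomorphism is replaced by a
weaker relation, based on counting walks.

\paragraph{Our contributions.}
We prove that the problem is undecidable (Theorem~\ref{thm:main}). The
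result holds under strong restrictions. The inputs are unlabeled,
undirected trees, the transductions are first-order and use only
adjacency, and the outputs are simple graphs of tree-width at most $5$
and degree at most $12$. Moreover, isomorphism can be replaced by any
relation between isomorphism and indistinguishability by color
refinement. We derive that functionality of nondeterministic
transductions is undecidable (Corollary~\ref{cor:variants}). Over
tree-verifiable languages, equivalence is undecidable even for two
fixed transductions, each of which keeps the edges of one color
(Theorem~\ref{thm:grammars}).

The proof has two steps. First, we show that it is undecidable whether
an \hr\ grammar generates a \emph{rigid} tree, i.e., one in which no
two sibling subtrees are isomorphic (Theorem~\ref{thm:rigid}). Rigidity
is a conjunction of disequalities, whereas the simulation of a machine
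needs equalities. We bridge this gap by writing $m>h$ as
$m\neq0\wedge\dots\wedge m\neq h$, and by building a context $C_h$ that
tests all these disequalities on a single path of length $m$. The
context $C_{h+1}$ contains several exact copies of $C_h$, which a
grammar cannot produce by copying. We let the grammar generate them
independently, and use further contexts of the lower level to check
that they agree.

Second, we associate with each tree two graphs of tree-width at most
$5$, which are isomorphic iff the tree is not rigid
(Lemma~\ref{lem:lifts}). The graphs record the parity of the number of
nodes at which an automorphism reverses the order of the children.

The construction also shows that the algebraic method used
in~\cite{BPS18,BS20} cannot be extended to isomorphism of graphs, even
non-effectively. No finite family of invariants that can be computed by
rational functions across a cut of two vertices separates the graphs
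of tree-width at most $5$ (Theorem~\ref{thm:invariants}).

\paragraph{Related work.}
Grammars for the \cmso-definable sets of graphs of tree-width $2$ are
given by Bozga, Iosif and Zuleger~\cite{BIZ25}. Boja\'nczyk and
Pilipczuk~\cite{BP16} showed that tree decompositions of bounded width
can be produced by a transduction, and Siebertz~\cite{Sie26} recently
obtained the analogous result for clique-width. These results do not
reduce our problem to the one for trees, since the decomposition of a
graph is not unique. Hilbert's Basis Theorem is used in the proof of
Ehrenfeucht's conjecture on word equations~\cite{AL85}, and was applied
to tree-to-string transducers by Seidl, Maneth and
Kemper~\cite{SMK18}. The papers~\cite{BPS18,BS20} follow this approach.

Tree automata with disequality constraints have a decidable emptiness
problem~\cite{BT92,CJ03}. Theorem~\ref{thm:rigid} differs in that the
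underlying set of trees is \hr-context-free and need not be regular.
The graphs of our second step are a variant of the parity gadgets of
Cai, F\"urer and Immerman~\cite{CFI92}, which Tor\'an~\cite{Tor04} used
to evaluate circuits by automorphisms. In our variant the two inputs of
a gadget may be exchanged, at the price of flipping its output, as in
the law $[x,y]=-[y,x]$. The rank argument in
Section~\ref{sec:comparison} is of the kind commonly applied to
connection matrices~\cite{KM14}. All proofs are given in
Appendix~\ref{app:proofs}.

\section{Preliminaries}

We write $[i,j]$ for $\{i,\dots,j\}$ and $\Z_n$ for the integers modulo
$n$. All graphs and terms are finite.

\paragraph{Graphs.}
Fix a finite alphabet of labels, each with a positive arity. A
\emph{graph} has a set of vertices and a set of labeled edges. An edge
whose label has arity $n$ is attached to a sequence of $n$ vertices. A
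graph of \emph{type} $n$ has, in addition, a sequence of $n$ distinct
vertices called \emph{sources}; its other vertices are
\emph{internal}. Isomorphism is denoted by $\cong$. A
\emph{homomorphism} is a map $\eta$ between the vertex sets of two
graphs such that, for every edge attached to $v_1,\dots,v_n$, there is
an edge with the same label attached to $\eta(v_1),\dots,\eta(v_n)$.

A \emph{simple graph} is undirected and unlabeled, without loops or
parallel edges. A \emph{tree} is a connected acyclic simple graph. A
\emph{tree decomposition} of a graph assigns a set of vertices, called
a \emph{bag}, to each node of a tree. The vertices of each edge must
lie in a common bag, and the bags containing a given vertex must form a
nonempty subtree. A graph has \emph{tree-width} at most $k$ if it has a
tree decomposition with bags of size at most $k+1$.

\paragraph{Graph Grammars.}
An \emph{\hr\ grammar} has finitely many nonterminals with arities, one
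of which is the axiom, and finitely many rules $N\to H$. Here $H$ is a
graph whose type is the arity of $N$ and whose edges may be labeled by
nonterminals. Applying the rule replaces an $N$-labeled edge by a fresh
copy of $H$, whose sources are identified with the vertices of that
edge. The language consists of the graphs without nonterminals that can
be derived from the axiom, with their sources made internal.

Suppose that every right-hand side $H$ satisfies:
\begin{enumerate}
\item[(R1)] $H$ has an edge, and every edge of $H$ is attached to an
  internal vertex;
\item[(R2)] any two vertices of $H$ are joined by a path of terminal
  edges whose inner vertices are internal.
\end{enumerate}
After each rule $N\to H$ is split into $N\to N'$ and $N'\to H$, such a
grammar is \emph{regular} in the sense of~\cite{Cou91}, as presented
in~\cite[\S5]{CIZ24}. Every regular grammar can be converted into a
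\emph{tree-verifiable} grammar with the same
language~\cite[\S5]{CIZ24}. We need no other property of these two
classes.

\paragraph{Logic and Transductions.}
A graph is viewed as a structure whose elements are its vertices and
edges. The relation $\mathsf{edg}_a(x,v_1,\dots,v_n)$ states that $x$
is an $a$-labeled edge attached to $v_1,\dots,v_n$. In a simple graph,
it holds for both orders of the endpoints. A term is viewed as a
structure on its positions, with a unary relation for each symbol and a
binary relation ``$i$-th child'' for each $i$.

An \emph{\mso\ transduction} with $c$ copies consists of \mso\
formul{\ae} $\delta_i(x)$, for $i\in[1,c]$, and
$\theta_{R,i_1,\dots,i_n}(x_1,\dots,x_n)$, for each $n$-ary output
relation $R$ and all $i_1,\dots,i_n\in[1,c]$. The elements of the
output are the pairs $(x,i)$ such that the input satisfies
$\delta_i(x)$. The relation $R$ holds of $(x_1,i_1),\dots,(x_n,i_n)$
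iff the input satisfies $\theta_{R,i_1,\dots,i_n}(x_1,\dots,x_n)$. The
transduction is \emph{first-order} (\fo) if all its formul{\ae} are.
Both kinds of transductions are effectively closed under composition,
by substitution of formul{\ae}; see~\cite{CE12}. Unless stated
otherwise, the formul{\ae} have no free set variables
(\emph{parameters}), so a transduction is a function.

By $\Ctwo$ we denote first-order logic over the vertices and the
adjacency relation of a simple graph, with two variables and with
quantifiers ``there are at least $n$''. Two simple graphs satisfy the
same $\Ctwo$ sentences iff color refinement does not distinguish
them~\cite{CFI92}, iff every tree has equally many homomorphisms into
both~\cite{Dvo10}.

\paragraph{Shapes.}
A \emph{shape} is a ground term over a constant $\ee$, a unary symbol
$\su$ and a binary symbol $\bb$. Its positions are called \emph{nodes}.
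Two shapes are \emph{similar} if they are isomorphic as rooted
unordered trees. Likewise, an \emph{automorphism} of a shape preserves
the parent relation, but need not preserve the order of children. A
shape is \emph{rigid} if the identity is its only automorphism. Thus
$\ee$ is rigid, $\su T$ is rigid iff $T$ is, and
\begin{equation}\label{eq:rigid}
\bb(T,T')\text{ is rigid}\iff
T\text{ and }T'\text{ are rigid and not similar.}
\end{equation}
A \emph{context} $C$ is a term over the same symbols with exactly one
occurrence of an extra constant $\Box$, the \emph{hole}. We write
$C[T]$ for the result of replacing the hole by $T$.

The graph $\gr(T)$ has the nodes of the shape $T$ as vertices. Each
node contributes one edge, labeled by its symbol and attached to the
node followed by its children. One more unary edge, labeled $\rr$, is
attached to the root.

\paragraph{Counter Machines.}
Let $O=\{-1,0,1,\zz\}$. For $n,n'\in\nat$, we write $n\to_o n'$ if
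either $o\neq\zz$ and $n'=n+o$, or $o=\zz$ and $n=n'=0$. A
\emph{machine} $M$ has finitely many states, including $q_0$ and $q_f$,
and transitions $(q,o_1,o_2,q')$ with $o_1,o_2\in O$. Such a transition
leads from the configuration $(q,n_1,n_2)$ to $(q',n_1',n_2')$ if
$n_i\to_{o_i}n_i'$ for $i=1,2$. The machine \emph{halts} if
$(q_f,0,0)$ is reachable from $(q_0,0,0)$. Halting is undecidable, and
in fact $\Sigma^0_1$-complete~\cite{Min67}.

\section{Rigid Trees}\label{sec:rigid}

In this section, we translate each candidate computation of a machine
into a shape, which is rigid iff the computation is correct. The
translation must use each intermediate result exactly once, so that it
can be carried out by a grammar and by a transduction.

Conjunctions are easy to express. For shapes $T_1,\dots,T_n$ with root
symbol $\bb$, let
\[
\langle T_1\rangle=T_1,\qquad
\langle T_1,\dots,T_n\rangle=\bb(T_1,\su\langle T_2,\dots,T_n\rangle).
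\]
This shape again has root symbol $\bb$. By~\eqref{eq:rigid}, it is
rigid iff all $T_i$ are, because shapes with root symbols $\bb$ and
$\su$ are not similar.

A number is represented by two objects: a path of that length, and a
context that detects the paths of at most that length.

\begin{definition}\label{def:gauge}
A \emph{gauge} is a pair $(C,P)$, where $C$ is a context with root
symbol $\bb$ and $P$ is a shape. For gauges $X_i=(C_i,P_i)$, let
\[
\nxt(X_1,X_2,X_3,X_4)=
\Big(\,\bb\big(\,\bb(C_1[\su\Box],C_2[\su P_2]),\;
\bb(C_3[\su\su P_3],C_4[\su P_4])\,\big),\ \ \su P_1\Big).
\]
The \emph{exact} gauges are $I_0=(\bb(\Box,\ee),\ee)$ and
$I_{h+1}=\nxt(I_h,I_h,I_h,I_h)$. We denote by $D(h,m)$ the shape
obtained by filling the hole of the context of $I_h$ with $\su^m\ee$.
\end{definition}

Note that the second component of $I_h$ is the path $\su^h\ee$.

\begin{example}
The shape $D(0,m)=\bb(\su^m\ee,\ee)$ is rigid iff $m>0$. Next,
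\[
D(1,m)=\bb\big(\,\bb(D(0,m+1),D(0,1)),\;\bb(D(0,2),D(0,1))\,\big).
\]
For $m=0$, the first child of the root has two equal subtrees. For
$m=1$, the root itself has two equal subtrees. For $m\geq2$, the shape
is rigid.
\end{example}

\begin{lemma}\label{lem:threshold}
For all $h,m\in\nat$, the shape $D(h,m)$ is rigid iff $m>h$.
\end{lemma}

We compare two gauges $X=(C,P)$ and $X'=(C',P')$ by inserting the path
of the second into the context of the first:
\begin{align*}
\cmp_j(X,X')&=C[\su^jP'] &&\text{for } j\in[0,2],\\
\test_o(X,X')&=\langle\cmp_{1-o}(X,X'),\ \cmp_{1+o}(X',X)\rangle
  &&\text{for } o\in\{-1,0,1\},\\
\test_\zz(X,X')&=\langle\test_0(X,I_0),\ \test_0(X',I_0)\rangle .
\end{align*}
By Lemma~\ref{lem:threshold}, $\cmp_j(I_h,I_{h'})$ is rigid iff
$h<h'+j$. Hence, for all $o\in O$,
\begin{equation}\label{eq:tests}
\cmp_1(I_h,I_{h'})\text{ is rigid}\iff h\leq h',\qquad
\test_o(I_h,I_{h'})\text{ is rigid}\iff h\to_o h'.
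\end{equation}

These tests are reliable for exact gauges only, and $\nxt$ is
guaranteed to return an exact gauge only when it receives four equal
exact gauges. For this reason, every subterm of the input will produce
two gauges. One is spent on the comparison with its siblings. The other
is passed to the parent. As the parent needs four gauges for each of
its own two, it has eight children.

\begin{definition}\label{def:runs}
Let $M$ be a machine. Its signature has the sorts $\mathit{num}$ and
$\mathit{run}$, one sort for each state, and the symbols
\[
\mathsf{zero}:\mathit{num},\qquad
\mathsf{succ}:\mathit{num}^8\to\mathit{num},\qquad
\mathsf{start}:q_0,\qquad
\mathsf{stop}:q_f\to\mathit{run},
\]
together with a symbol
$\theta:q\times\mathit{num}\times\mathit{num}\to q'$ for each
transition $\theta=(q,o_1,o_2,q')$. Ground terms of sort
$\mathit{num}$ are \emph{numerals}, and those of sort $\mathit{run}$
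are \emph{run terms}.

The \emph{value} of a run term is a shape. The value of any other
ground term consists of a shape and two gauges. With
$\val(t_i)=(K_i,X_i,Y_i)$ and $\val(t)=(K,X,Y)$, we set
\begin{align*}
\val(\mathsf{zero})=\val(\mathsf{start})
 &=\big(\bb(\ee,\su\ee),\ I_0,\ I_0\big),\\
\val(\mathsf{succ}(t_1,\dots,t_8))
 &=\big(\langle K_1,\dots,K_8,\cmp_1(X_1,X_2),\dots,
   \cmp_1(X_7,X_8),\cmp_1(X_8,X_1)\rangle,\\
 &\qquad \nxt(Y_1,Y_2,Y_3,Y_4),\ \nxt(Y_5,Y_6,Y_7,Y_8)\big),\\
\val(\theta(t,t_1,t_2))
 &=\big(\langle K,K_1,K_2,\test_{o_1}(X,X_1),
   \test_{o_2}(Y,X_2)\rangle,\ Y_1,\ Y_2\big),\\
\val(\mathsf{stop}(t))&=\langle K,\test_\zz(X,Y)\rangle .
\end{align*}
\end{definition}

The value of an argument has five \emph{components}: the shape $K$, two
contexts and two paths. When $\nxt$, $\cmp$, $\test$ and
$\langle\cdot\rangle$ are expanded, each equation uses each component
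of each argument exactly once. For instance, the context of $X_2$ is
used in $\cmp_1(X_2,X_3)$ and its path in $\cmp_1(X_1,X_2)$.

A numeral is \emph{perfect of height $h$} if all its leaves have depth
$h$. The next lemma is the point where disequalities enforce
equalities.

\begin{lemma}\label{lem:numerals}
Let $t$ be a numeral with $\val(t)=(K,X,Y)$. Then $K$ is rigid iff $t$
is perfect. If $t$ is perfect of height $h$, then $X=Y=I_h$.
\end{lemma}

\begin{proposition}\label{prop:runs}
For every machine $M$, the following hold:
\begin{enumerate}
\item $M$ halts iff $\val(u)$ is rigid for some run term $u$.
\item One can compute an \fo\ transduction that maps each run term $u$
  to $\val(u)$.
\item One can compute an \hr\ grammar, with nonterminals of arity at
  most $7$, whose language is
  $\{\gr(\val(u))\mid u\text{ is a run term}\}$.
\end{enumerate}
\end{proposition}

We obtain our first undecidability result. In its statement, a rooted
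tree is a graph with a single binary edge label, whose edges lead from
parents to children.

\begin{theorem}\label{thm:rigid}
It is undecidable whether a given \hr\ grammar generates a graph
without nontrivial automorphisms. This holds even for grammars that
generate only rooted trees with at most two children per node.
\end{theorem}

\section{Equivalence of Graph Transductions}\label{sec:equivalence}

We now express rigidity by non-isomorphism. A shape fails to be rigid
if at least one of its nodes has two similar subtrees. The following
graphs evaluate this unbounded disjunction without duplicating any
subtree.

\begin{definition}\label{def:lifts}
Let $T$ be a shape with root $r$, and let $\eps\in\Z_2$. The
\emph{lift} $G_\eps(T)$ has the vertices $(v,i)$, where $v$ is a node
of $T$ and $i\in\Z_2$. Its edges are:
\begin{enumerate}
\item for each leaf $v$, an $\ee$-edge attached to $(v,0)$;
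\item for each node $u$ with a single child $v$ and each $i\in\Z_2$, an
  $\su$-edge attached to $(u,i),(v,i)$;
\item for each node $u$ with first child $v$ and second child $w$, and
  all $i,j\in\Z_2$, two $\bb$-edges, attached to
  \[
  (u,i+j),\,(v,i),\,(w,j)\qquad\text{and to}\qquad
  (u,i+j+1),\,(w,j),\,(v,i);
  \]
\item an $\rr$-edge attached to $(r,\eps)$.
\end{enumerate}
\end{definition}

The two lifts differ only in the $\rr$-edge. Exchanging two similar
subtrees below a node $u$ swaps $(u,0)$ with $(u,1)$, and this swap
propagates to the root.

\begin{lemma}\label{lem:lifts}
For every shape $T$, the following hold:
\begin{enumerate}
\item $G_0(T)$ and $G_1(T)$ have tree-width at most $5$.
\item If $T$ is not rigid, then $G_0(T)\cong G_1(T)$.
\item There is a homomorphism from $\gr(T)$ to $G_0(T)$. If $T$ is
  rigid, there is none from $\gr(T)$ to $G_1(T)$.
\end{enumerate}
\end{lemma}

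Labels and hyperedges can be eliminated. For a graph $G$ over the
labels $\ee,\su,\bb,\rr$, we define a simple graph $\smp(G)$. It has a
vertex for each vertex and for each edge of $G$. For each edge $x$ of
$G$ attached to $v_1,\dots,v_n$ and each $p\in[1,n]$, it has a vertex
$(x,p)$ adjacent to $x$ and to $v_p$. Each of these vertices has one of
eight \emph{roles}: it is a vertex of $G$ (role $1$), an edge with one
of four labels (roles $2$ to $5$), or a pair $(x,p)$ with $p\in[1,3]$
(roles $6$ to $8$). Finally, each vertex of role $j$ receives $j+1$ new
neighbors of degree one. We write $H_\eps(T)=\smp(G_\eps(T))$.

\begin{lemma}\label{lem:simple}
For every shape $T$, the graphs $H_0(T)$ and $H_1(T)$ have tree-width
at most $5$ and degree at most $12$. If $T$ is not rigid, they are
isomorphic. If $T$ is rigid, they are distinguished by a sentence of
$\Ctwo$.
\end{lemma}

Combining this lemma with Proposition~\ref{prop:runs} gives the main
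result.

\begin{theorem}\label{thm:main}
The following problem is undecidable, and in fact $\Pi^0_1$-complete.
Given two \fo\ transductions $\tau_0$ and $\tau_1$ that map every tree
to a simple graph of tree-width at most $5$ and degree at most $12$, is
$\tau_0(t)\cong\tau_1(t)$ for every tree $t$?

The problem remains undecidable if $\cong$ is replaced by any relation
that holds between isomorphic graphs and fails between graphs
distinguished by color refinement.
\end{theorem}

In particular, it is undecidable whether the two outputs always receive
equally many homomorphisms from every tree. This contrasts with the
decidable variant in~\cite{BS20}, which counts walks. It is immaterial
whether edges are represented as elements: the transductions use only
the adjacency relation of the input, and a simple graph is determined
by its adjacency relation.

\begin{corollary}\label{cor:variants}
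The following problems are undecidable, even if all outputs have
tree-width at most $5$:
\begin{enumerate}
\item Equivalence of \mso\ transductions over any fixed class of simple
  graphs that contains all trees. This includes the graphs of
  tree-width at most $k$, for each $k\geq1$, and every minor-closed
  class of unbounded path-width.
\item Functionality: given an \mso\ transduction with one parameter,
  are all its outputs on the same tree isomorphic?
\item Given two \fo\ transductions from trees to labeled graphs, is
  there always a homomorphism from the first output to the second?
\item Given two \fo\ transductions from a regular set of terms to
  finite acyclic labeled transition systems, are the outputs always
  bisimilar?
\end{enumerate}
\end{corollary}

The dependence on the machine can also be moved from the transductions
to their domain. Suppose that every edge has a color in addition to its
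label. The \emph{red subgraph} consists of the red edges, with their
labels but without their color, and of the vertices attached to them.
The \emph{blue subgraph} is defined likewise.

\begin{theorem}\label{thm:grammars}
The following problems are undecidable:
\begin{enumerate}
\item Given an \hr\ grammar whose graphs have tree-width at most $5$
  and exactly two connected components, are the two components
  isomorphic in every generated graph?
\item Given a regular graph grammar with red, blue and black edges, are
  the red and the blue subgraph isomorphic in every generated graph?
  The same holds for tree-verifiable grammars.
\end{enumerate}
\end{theorem}

\section{Comparison with Words and Forests}\label{sec:comparison}

Words and unordered forests can be encoded by tuples of elements of a
field, in such a way that their operations become polynomial
maps~\cite{SMK18,BPS18}. Hilbert's Basis Theorem then yields decision
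procedures. For words, it also yields compactness: every system of
equations in finitely many unknowns is equivalent to a finite
subsystem~\cite{AL85}. In this section, we show that one family of
graphs refutes both compactness and the existence of such encodings.

We consider simple graphs with two non-adjacent sources. For two such
graphs, $A\odot B$ is the simple graph obtained from their disjoint
union by identifying corresponding sources.

\begin{proposition}\label{prop:ladder}
There are graphs $A_{h,0}$, $A_{h,1}$ and $B_m$, for $h,m\in\nat$, such
that every $A_{h,\eps}\odot B_m$ has tree-width at most $5$ and
\[
A_{h,0}\odot B_m\cong A_{h,1}\odot B_m\iff m\leq h .
\]
Hence the system $\{X\odot B_m\cong Y\odot B_m\mid m\in\nat\}$, in the
unknowns $X$ and $Y$, is not equivalent to any finite subsystem.
\end{proposition}

\begin{definition}\label{def:rational}
An isomorphism invariant $J$ of simple graphs, with values in a field
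$F$, is \emph{rational} if there are a number $d$, a map $\alpha$ from
graphs with two non-adjacent sources to $F^d$, and polynomials $p,q$
over $F$ in $2d$ variables, such that for all $A$ and $B$
\[
q(\alpha(A),\alpha(B))\neq0\qquad\text{and}\qquad
J(A\odot B)=\frac{p(\alpha(A),\alpha(B))}{q(\alpha(A),\alpha(B))}.
\]
\end{definition}

Neither $F$ nor $\alpha$ has to be computable. The definition covers
the coordinates of any encoding under which $\odot$ is a polynomial or
rational map. It also covers every invariant whose \emph{connection
matrix} $(J(A\odot B))_{A,B}$ has finite rank, by taking $p$ bilinear
and $q=1$. Examples are the weighted numbers of homomorphisms into a
fixed graph, even with indeterminate weights, and the \cmso-definable
graph polynomials~\cite{KM14}.

\begin{theorem}\label{thm:invariants}
There is a sequence of pairs of non-isomorphic simple graphs, of
tree-width at most $5$, such that every rational invariant
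distinguishes only finitely many of the pairs. Consequently, no finite
family of rational invariants determines the graphs of tree-width at
most $5$ up to isomorphism.
\end{theorem}

\section{Conclusions}

Bounded tree-width makes it possible to compare definable sets of
graphs, but we have shown that it does not suffice to compare definable
functions. Equivalence is undecidable for first-order transductions on
trees, and for two fixed transductions on tree-verifiable languages.
The cause lies in the symmetries of the outputs: the absence of a
symmetry can certify a computation, and graphs of tree-width five can
detect a symmetry at any depth. Our reduction does not cover outputs of
tree-width two, three or four, and we leave these cases open.

\appendix
\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:threshold}]
We use induction on $h$. By~\eqref{eq:rigid},
$D(0,m)=\bb(\su^m\ee,\ee)$ is rigid iff $m>0$.

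Assume the claim for $h$, and let $E(n)=\bb(D(h,n),D(h,h+1))$ for
$n\in\nat$. By Definition~\ref{def:gauge},
\[
D(h+1,m)=\bb\big(E(m+1),E(h+2)\big).
\]
The number of nodes of $D(h,n)$ increases strictly with $n$. Hence the
shapes $D(h,n)$, for different $n$, are not similar, and neither are
the shapes $E(n)$. By the induction hypothesis, $D(h,h+1)$ is rigid. So
$E(n)$ is rigid iff $n>h$ and $n\neq h+1$, that is, iff $n\geq h+2$. In
particular, $E(h+2)$ is rigid. Therefore $D(h+1,m)$ is rigid iff
$m+1\geq h+2$ and $m+1\neq h+2$, that is, iff $m>h+1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:numerals}]
We prove both claims by induction on $t$. They hold for
$\mathsf{zero}$, since $\bb(\ee,\su\ee)$ is rigid. Let
$t=\mathsf{succ}(t_1,\dots,t_8)$ and $\val(t_i)=(K_i,X_i,Y_i)$.

If some $t_i$ is not perfect, then $t$ is not perfect. Moreover, $K_i$
is not rigid, and hence neither is $K$.

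Otherwise, each $t_i$ is perfect of some height $h_i$. Then $K_i$ is
rigid and $X_i=Y_i=I_{h_i}$. By~\eqref{eq:tests}, $K$ is rigid iff
$h_1\leq h_2\leq\dots\leq h_8\leq h_1$. This says that all $h_i$ have
the same value $h$, i.e., that $t$ is perfect. In this case $t$ has
height $h+1$, and $X=Y=\nxt(I_h,I_h,I_h,I_h)=I_{h+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:runs}]
(1) A ground term $t$ whose sort is a state $q$ lists a sequence of
transitions that forms a path from $q_0$ to $q$, with two numerals for
each transition. Call $t$ \emph{correct} if these transitions form a
computation from $(q_0,0,0)$, all numerals are perfect, and the heights
of the two numerals of each transition are the counter values after
that transition. Let $\val(t)=(K,X,Y)$. We claim that $K$ is rigid iff
$t$ is correct, and that in this case $X=I_{n_1}$ and $Y=I_{n_2}$,
where $(q,n_1,n_2)$ is the last configuration.

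The claim holds for $\mathsf{start}$. Assume it for $t$, and consider
$t'=\theta(t,t_1,t_2)$, with $\theta=(q,o_1,o_2,q')$ and
$\val(t')=(K',X',Y')$. If $t$ is not correct or some $t_i$ is not
perfect, then $t'$ is not correct. In this case $K'$ is not rigid, by
the induction hypothesis or by Lemma~\ref{lem:numerals}. Otherwise, let
$h_i$ be the height of $t_i$. The two tests in $K'$ are then
$\test_{o_i}(I_{n_i},I_{h_i})$, for $i=1,2$, and the other three
members of the conjunction are rigid. By~\eqref{eq:tests}, $K'$ is
rigid iff $n_i\to_{o_i}h_i$ for $i=1,2$, that is, iff $t'$ is correct.
Moreover, $X'=I_{h_1}$ and $Y'=I_{h_2}$. This proves the claim.

It follows that $\val(\mathsf{stop}(t))$ is rigid iff $t$ is correct
and ends in $(q_f,0,0)$. Such a term exists iff $M$ halts.

\smallskip
(2) Expand all abbreviations in the equations of
Definition~\ref{def:runs}, including $I_0$. Each right-hand side is
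then built from $\ee,\su,\bb,\Box$ and the components of the arguments,
and each component occurs exactly once. Hence the nodes of $\val(u)$
correspond bijectively to the pairs $(x,n)$, where $x$ is a position of
$u$ and $n$ is an occurrence of $\ee$, $\su$ or $\bb$ in the equation
for the symbol at $x$. We call $x$ the \emph{origin} of this node. The
transduction has one copy for each such $n$. The symbol at $x$
determines which pairs $(x,n)$ are present, and $n$ determines their
symbols.

It remains to define the child relations. Consider the value of the
subterm at a position $y$ other than the root. Call a node of this
value \emph{exposed} if it is the root of one of the five components or
the parent of one of the two holes. If $y$ carries $\mathsf{zero}$,
$\mathsf{start}$ or $\mathsf{succ}$, then all exposed nodes have origin
$y$. Indeed, the root of the first component is written in the
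equation, and so are both roots and the parent of the hole in $I_0$ and
in $\nxt$. If $y$ carries a transition, then the exposed nodes of the
two gauges originate at the second and third child of $y$, which are
numerals, and the remaining exposed node has origin $y$.

Each pair of a parent and a child in $\val(u)$ is formed when the
equation at some position $x$ is evaluated. Each of the two nodes is
either written in this equation or exposed in the value of an argument.
So both origins lie at depth at most two below $x$. Which pairs are
formed at $x$, and whether the child is a first or a second child,
depends only on the symbols of $u$ at depth at most two below $x$.
Thus each child relation is defined by a finite disjunction of \fo\
formul{\ae}, which can be computed from $M$.

\smallskip
(3) We take one nonterminal for each sort. The axiom is $\mathit{run}$
and has arity $1$. The others have arity $7$, for the roots of the five
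components and the two holes.

Each symbol of the signature gives one rule. In its expanded equation,
regard each shape that belongs to an argument as a constant, and each
context that belongs to an argument as a unary symbol. The right-hand
side becomes a tuple of terms, whose positions are the vertices of the
rule. Each position with symbol $\ee$, $\su$ or $\bb$ contributes a
terminal edge, as in the definition of $\gr$. Each argument contributes
one nonterminal edge, labeled by its sort. This edge is attached to the
five positions at which the components of the argument occur, and to
the children of the two positions at which its contexts occur. These
positions are well defined, since each component occurs exactly once.
The sources are the roots of the terms and the occurrences of $\Box$.
In the rule for $\mathsf{stop}$, we attach an $\rr$-edge to the source.

The derivation trees from the axiom are the run terms. By induction on
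a term $t$ of a sort other than $\mathit{run}$, its derivation produces
the disjoint union of the graphs of the components of $\val(t)$,
without $\rr$-edges and with the roots and holes as sources. Hence the
derivation of a run term $u$ produces $\gr(\val(u))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Take the grammar from Proposition~\ref{prop:runs}(3). Delete the
$\ee$-edges and the $\rr$-edge, and replace each $\bb$-edge attached to
$u,v,w$ by two $\su$-edges, attached to $u,v$ and to $u,w$. The new
grammar generates the values of the run terms as rooted unordered
trees. By Proposition~\ref{prop:runs}(1), one of them has no nontrivial
automorphism iff $M$ halts.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lifts}]
(1) Use $T$ as the tree of the decomposition. The bag of $u$ consists
of all $(v,i)$ such that $v$ is $u$ or a child of $u$. Each bag has at
most six vertices, and the vertices of each edge lie in one bag. The
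vertex $(v,i)$ occurs exactly in the bags of $v$ and of its parent.

\smallskip
(2) Let $\varphi$ be an automorphism of $T$. We say that $\varphi$
\emph{reverses} a node $u$ if $u$ has two children and $\varphi$ maps
the first one to the second child of $\varphi(u)$. Let $\rho(u)\in\Z_2$
be $1$ in this case and $0$ otherwise. Let $\sigma(v)\in\Z_2$ be the
sum of $\rho(u)$ over all nodes $u$ of the subtree rooted at $v$,
including $v$. Define a permutation of the vertices by
\[
\pi(v,i)=(\varphi(v),\,i+\sigma(v)).
\]
The map $\pi$ preserves $\ee$-edges, because $\sigma$ vanishes on
leaves. It preserves $\su$-edges, because $\sigma(u)=\sigma(v)$ if $v$
is the only child of $u$.

For the $\bb$-edges, let $v,w$ be the two children of $u$, in either
order. Put $\omega(v)=0$ if $v$ is the first child, and $\omega(v)=1$
otherwise. A $\bb$-edge is attached to $(u,l),(v,i),(w,j)$ iff
$l=i+j+\omega(v)$. We have $\omega(\varphi(v))=\omega(v)+\rho(u)$ and
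$\sigma(u)=\sigma(v)+\sigma(w)+\rho(u)$. So this condition is
equivalent to
\[
l+\sigma(u)=(i+\sigma(v))+(j+\sigma(w))+\omega(\varphi(v)),
\]
which says that a $\bb$-edge is attached to the three images under
$\pi$. No two edges have the same label and the same sequence of
vertices. Hence $\pi$ induces an isomorphism from $G_0(T)$ to
$G_{\sigma(r)}(T)$.

Suppose now that $T$ is not rigid. By~\eqref{eq:rigid}, some node $u$
has two children whose subtrees are related by an isomorphism $\psi$ of
unordered trees. Let $\varphi$ act as $\psi$ on the first subtree, as
$\psi^{-1}$ on the second, and as the identity elsewhere. It reverses
$u$, and no other node outside the two subtrees. It reverses a node $x$
of the first subtree iff it reverses $\psi(x)$. So the number of
reversed nodes is odd, and $\sigma(r)=1$.

\smallskip
(3) The map $v\mapsto(v,0)$ is a homomorphism from $\gr(T)$ to
$G_0(T)$. Let $T$ be rigid, and suppose that
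$v\mapsto(\varphi(v),\sigma(v))$ is a homomorphism from $\gr(T)$ to
$G_1(T)$. The $\rr$-edge gives $\varphi(r)=r$ and $\sigma(r)=1$.

For each node $u$, consider the image of the edge that $u$ contributes
to $\gr(T)$. By Definition~\ref{def:lifts}, the node $\varphi(u)$ has
the same symbol as $u$, and $\varphi$ maps the children of $u$
bijectively onto those of $\varphi(u)$. By induction on the depth,
$\varphi$ permutes the nodes of each depth. So it is an automorphism of
$T$, and therefore the identity.

The same edges now give $\sigma(u)=0$ if $u$ is a leaf,
$\sigma(u)=\sigma(v)$ if $v$ is the only child of $u$, and
$\sigma(u)=\sigma(v)+\sigma(w)$ if $u$ has the children $v,w$. Hence
$\sigma$ vanishes everywhere, which contradicts $\sigma(r)=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:simple}]
We extend the decomposition from Lemma~\ref{lem:lifts}(1). For an edge
$x$ attached to $v_1,\dots,v_n$, where $n\leq3$, add the bag
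$\{x,v_1,\dots,v_n\}$ next to a bag that contains $v_1,\dots,v_n$. Next
to this new bag, add the bags $\{x,(x,p),v_p\}$. Finally, add a bag of
size two for each vertex of degree one and its neighbor. This shows
that the tree-width is at most $5$.

A vertex of $G_\eps(T)$ is attached to at most eight edges. So the
vertices of role $1$ have degree at most $8+2$, and all others have
degree at most $3+9$.

If $T$ is not rigid, then $H_0(T)\cong H_1(T)$ by
Lemma~\ref{lem:lifts}(2). Let $T$ be rigid. A vertex has role $j$ iff
it has exactly $j+1$ neighbors of degree one, which is expressible in
$\Ctwo$. For each node $u$ of $T$, with children $v_1,\dots,v_n$, we
define a formula $\chi_u(y)$ by induction from the leaves. It states
that $y$ has a neighbor with the role of a pair $(x,1)$, which has a
neighbor $x$ with the role of an edge labeled by the symbol of $u$,
such that for each $p\in[1,n]$ the following holds: $x$ has a neighbor
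with the role of a pair $(x,p+1)$, which has a neighbor of role $1$
that satisfies $\chi_{v_p}$. Each quantifier only moves from the
current vertex to a neighbor, so two variables suffice.

By induction, a vertex $y$ of $G_\eps(T)$ satisfies $\chi_u$ in
$H_\eps(T)$ iff the graph of the subtree at $u$, without an $\rr$-edge,
has a homomorphism to $G_\eps(T)$ that maps $u$ to $y$. Consider the
$\Ctwo$ sentence stating that the vertex attached to the $\rr$-edge
satisfies $\chi_r$. By Lemma~\ref{lem:lifts}(3), it holds in $H_0(T)$
and fails in $H_1(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The problem is in $\Pi^0_1$, because both outputs can be computed and
compared for each tree. For hardness, let $M$ be a machine.

We first encode the run terms as trees. Number the triples $(f,i,d)$
injectively by integers greater than one, where $f$ is a symbol of the
signature of $M$, $i\in[0,8]$ is an \emph{index} and $d\in\Z_3$ is a
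\emph{level}. Each position of a run term has such a triple: its
symbol, its place among its siblings ($0$ for the root), and its depth
modulo $3$. The \emph{code} of the term is its underlying undirected
tree, in which every position receives as many new neighbors of degree
one as the number of its triple.

In a code, the positions are the vertices of degree at least two, and
their triples are \fo-definable. A position $y$ is the $i$-th child of
$x$ iff the two are adjacent, $y$ has index $i$, and the level of $y$
is that of $x$ plus one. So an \fo\ transduction recovers the run term
from its code.

Moreover, the codes are \fo-definable among all trees. Call the
vertices of degree at least two \emph{inner}. We require that:
\begin{itemize}
\item the number of neighbors of degree one of each inner vertex is the
  number of a triple;
\item exactly one inner vertex has index $0$, and its triple is
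  $(\mathsf{stop},0,0)$;
\item the inner neighbors of an inner vertex with triple $(f,i,d)$ are
  exactly the following: one vertex of level $d-1$, unless $i=0$, and,
  for each argument place $j$ of $f$, one vertex of index $j$ and level
  $d+1$, whose symbol has the sort required at that place.
\end{itemize}
Codes satisfy these conditions. Conversely, the inner vertices of a
tree induce a subtree. If the conditions hold, then traversing this
subtree from the vertex of index $0$ yields a run term whose code is
the given tree.

For $\eps\in\Z_2$, let $\tau_\eps$ map the code of a run term $u$ to
$H_\eps(\val(u))$, and every other tree to the empty graph. The map
$u\mapsto\val(u)$ is an \fo\ transduction, by
Proposition~\ref{prop:runs}(2). So is $T\mapsto G_\eps(T)$, since each
node gives two vertices and at most nine edges, attached to vertices
that come from this node and its children. So is $\smp$, which replaces
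each vertex and each edge by a fixed gadget. Hence $\tau_0$ and
$\tau_1$ are \fo\ transductions, computable from $M$. Their outputs
satisfy the required bounds, by Lemma~\ref{lem:simple}.

If $M$ does not halt, then no $\val(u)$ is rigid, by
Proposition~\ref{prop:runs}(1). By Lemma~\ref{lem:simple},
$\tau_0(t)\cong\tau_1(t)$ for every tree $t$. If $M$ halts, then some
$\val(u)$ is rigid. For the code $t$ of $u$, the graphs $\tau_0(t)$ and
$\tau_1(t)$ are distinguished by a $\Ctwo$ sentence. So they are not
isomorphic, and color refinement distinguishes them. This proves both
claims.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:variants}]
(1) Being a tree is expressible in \mso, so we can modify $\tau_0$ and
$\tau_1$ to return the empty graph on all other inputs. A minor-closed
class that omits a tree has bounded path-width~\cite{RS83}.

(2) Apply $\tau_0$ if the parameter is the empty set, and $\tau_1$
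otherwise.

(3) Omit the last step $\smp$ from $\tau_0$ and $\tau_1$. By
Lemma~\ref{lem:lifts}(2,3), there is a homomorphism from $G_0(T)$ to
$G_1(T)$ iff $T$ is not rigid.

(4) The run terms form a regular set. For $T=\val(u)$, we turn
$G_\eps(T)$ into a transition system. Its states are the vertices and
the edges other than the $\rr$-edge, and its initial state is
$(r,\eps)$. For each such edge $x$, with label $a$ and attached to
$y_0,\dots,y_n$, there are an $a$-transition from $y_0$ to $x$ and, for
each $p\in[1,n]$, a $p$-transition from $x$ to $y_p$. This system is
acyclic and is produced by an \fo\ transduction. Its tree-width is at
most $5$, as in the proof of Lemma~\ref{lem:simple}.

If $T$ is not rigid, the two systems are isomorphic. Let $T$ be rigid.
For a node $v$ with symbol $a$ and children $v_1,\dots,v_n$, define the
modal formula
$\mu_v=\Diamond_a\bigwedge_{p\in[1,n]}\Diamond_p\,\mu_{v_p}$. The
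initial state satisfies $\mu_r$ iff there is a homomorphism from
$\gr(T)$ to $G_\eps(T)$. By Lemma~\ref{lem:lifts}(3), this formula
distinguishes the two systems, so they are not bisimilar.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grammars}]
(1) Start from the grammar of Proposition~\ref{prop:runs}(3), and fix
$\eps\in\Z_2$. In each rule, replace every vertex $v$ by $(v,0)$ and
$(v,1)$, also in the sequence of sources and in the sequences attached
to nonterminal edges. Replace every terminal edge by the one, two or
eight edges that Definition~\ref{def:lifts} prescribes. These depend
only on the label of the edge and on its sequence of vertices, so the
replacement commutes with the application of rules. Thus the derivation
given by a run term $u$ now produces $G_\eps(\val(u))$.

Next, take the disjoint union of the two versions of each rule.
Concatenate their sequences of sources, and merge corresponding
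nonterminal edges by concatenating their sequences of vertices. The
resulting grammar generates the disjoint unions of $G_0(\val(u))$ and
$G_1(\val(u))$, for all run terms $u$.

Both lifts are connected. Indeed, the root of $\val(u)$ has symbol
$\bb$, so $(r,0)$ and $(r,1)$ lie in the same component, and every
other vertex $(v,i)$ shares an edge with a vertex that comes from the
parent of $v$. By Lemma~\ref{lem:lifts} and
Proposition~\ref{prop:runs}(1), the two components are always
isomorphic iff $M$ does not halt.

\smallskip
(2) In the grammar from (1), color the terminal edges of the version
$\eps=0$ red, and those of the version $\eps=1$ blue. Replace each
terminal edge, with label $a$ and attached to $v_1,\dots,v_n$, by a new
internal vertex that has, for each $p\in[1,n]$, an edge of the same
color to $v_p$, labeled $(a,p)$. A lift can be recovered from the
result of this replacement. So, in the graph derived from a run term
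$u$, the red and the blue subgraph are isomorphic iff the two lifts of
$\val(u)$ are.

Now increase the arity of each nonterminal by one. In each rule, add a
new last source and a new internal vertex $z$, append $z$ to the
sequence of every nonterminal edge, and add a black edge from $z$ to
every other vertex of the rule. This does not change the red and blue
subgraphs of the derived graphs. Every edge of a rule is now attached
to an internal vertex, and any two vertices are joined through $z$ by
at most two black edges. Hence (R1) and (R2) hold, and we obtain a
regular grammar. The claim for tree-verifiable grammars follows from
the conversion in~\cite[\S5]{CIZ24}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ladder}]
Let $v$ be the root of the path $\su^m\ee$ that fills the hole in
$D(h,m)$. We cut $H_\eps(D(h,m))$ at the non-adjacent vertices $(v,0)$
and $(v,1)$, which become the two sources. The graph $B_m$ consists of
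the gadgets of the vertices and edges that the nodes of this path
contribute in Definition~\ref{def:lifts}. The graph $A_{h,\eps}$
consists of everything else, together with the two sources. The first
graph depends only on $m$, the second only on $h$ and $\eps$, and
$A_{h,\eps}\odot B_m=H_\eps(D(h,m))$. The bound on the tree-width and
the equivalence follow from Lemmas~\ref{lem:threshold}
and~\ref{lem:simple}.

For each $h$, the pair $(A_{h,0},A_{h,1})$ solves the equations with
$m\leq h$ and no others. So no finite subsystem implies the whole
system.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invariants}]
The $h$-th pair consists of $A_{h,0}\odot B_{h+1}$ and
$A_{h,1}\odot B_{h+1}$. These graphs are not isomorphic, by
Proposition~\ref{prop:ladder}. Let $J$ be rational, with $d,\alpha,p,q$
as in Definition~\ref{def:rational}. For each $h$, define a polynomial
in a tuple $y$ of $d$ variables by
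\[
R_h(y)=p(\alpha(A_{h,0}),y)\,q(\alpha(A_{h,1}),y)
      -p(\alpha(A_{h,1}),y)\,q(\alpha(A_{h,0}),y).
\]
The degrees of these polynomials are bounded independently of $h$, so
they span a vector space of some finite dimension $N$ over $F$.
Moreover, $R_h(\alpha(B_m))=0$ iff
$J(A_{h,0}\odot B_m)=J(A_{h,1}\odot B_m)$. By
Proposition~\ref{prop:ladder}, this holds whenever $m\leq h$.

Suppose that $J$ distinguishes the pairs with indices
$h_1<\dots<h_n$, and consider the matrix with entries
$R_{h_i}(\alpha(B_{h_j+1}))$, for $i,j\in[1,n]$. Its diagonal entries
are nonzero. Its entries with $j<i$ are zero, since then
$h_j+1\leq h_i$. So the matrix is invertible, and
$R_{h_1},\dots,R_{h_n}$ are linearly independent. Hence $n\leq N$. A
finite family of rational invariants therefore distinguishes only
finitely many of the pairs.
\end{proof}

\end{document}
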